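\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\HD}{{\rm H}\mathbb D}
\newcommand{\two}{\mathbf 2}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\id}{{\rm id}}
\newcommand{\idv}{{\rm id}^{\bullet}}
\newcommand{\tov}{\nrightarrow}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newdefinition{ex}[lem]{Example}
\newproof{pf}{Proof}

\begin{document}
\begin{frontmatter}

\title{Glueing and Exponentiability without a Zero Object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niefield proved that locally closed inclusions are exponentiable in every framed bicategory with $\two$-glueing and a zero object. We give a direct proof, consisting of three natural bijections. It computes no products of vertical morphisms and makes no use of the zero object, which can therefore be dropped from the hypotheses.
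\end{abstract}

\begin{keyword}
framed bicategory \sep Artin-Wraith glueing \sep locally closed inclusion \sep exponentiable morphism

\MSC[2010] 18D05 \sep 18A40 \sep 18B25 \sep 18B30
\end{keyword}
\end{frontmatter}

\section{Introduction}

The inclusion of a subspace is exponentiable precisely when the subspace is locally closed \cite{cart}, and the same holds for locales and toposes \cite{inclusions}, where the exponentials come from Artin-Wraith glueing. In \cite{glue}, Niefield found one explanation for the exponentiability of these inclusions and of their counterparts for categories and posets. Her main theorem \cite[Theorem~6.3]{glue} says that locally closed inclusions are exponentiable in any framed bicategory with $\two$-glueing and a zero object. The sequels \cite{via,exp} treat exponentiable lax functors and exponentiable objects of double categories, but we know of no other proof of this theorem.

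Glueing a vertical morphism $l\colon B_0\tov B_1$ gives an object $B$ with an open part $B_0$ and a closed part $B_1$, and $\two$-glueing identifies objects over $B$ with vertical morphisms over $l$. The proof in \cite{glue} moves the whole problem to the latter category, and has four steps.
\begin{enumerate}
\item[(a)] A zero object $O$ gives a left adjoint $L_k$ to evaluation at the end $k=0,1$ (Lemma~4.7).
\item[(b)] Companions and conjoints give a right adjoint to evaluation (Proposition~4.9).
\item[(c)] Evaluation followed by $L_k$ is identified with the product over $l$ with $B_0\tov O$ or $O\tov B_1$ (Lemma~6.2).
\item[(d)] These two vertical morphisms are identified, under glueing, with the inclusions of $B_0$ and $B_1$ (implicitly, in the proof of Theorem~6.3).
\end{enumerate}

We observe that the inclusions need not be moved at all. The product of $X$ with $B_k$ over $B$ is a pullback, and the definition of $\two$-glueing already presents this pullback as an end of the vertical morphism corresponding to $X$. Thus (a), (c), and (d) disappear, and the zero object goes with them. What remains is (b), a standard property of companions \cite[\S4]{Shulman}, which we prove by two applications of the interchange law. The definitions, the use of (b), and the resulting exponentials are Niefield's. Our contribution is the shorter route to their universal property. (Her theorem on glueing over finite posets \cite[Theorem~7.2]{glue} plays no part in the exponentiability theorem, and is not treated here.)

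After recalling framed bicategories (\S2) and glueing (\S3), we prove the theorem in Section~4. The proof quotes no result from the literature. The last section (\S5), on which it does not depend, discusses two other forms of the glueing hypothesis, including the pseudo form needed for toposes.

\section{Framed Bicategories}

A {\it double category} $\D$ is a pseudo category object in $\rm CAT$. It has a category $\D_0$ of {\it objects} and {\it horizontal morphisms}, and a category $\D_1$ of {\it vertical morphisms} $m\colon m_0\tov m_1$ and {\it cells}. A cell $\varphi\colon m\to n$ has a {\it top} $\varphi_0\colon m_0\to n_0$ and a {\it bottom} $\varphi_1\colon m_1\to n_1$ in $\D_0$. We write $\circ$ or juxtaposition for composition in $\D_0$ and $\D_1$, and $\bullet$ for vertical composition, so that $\varphi$ lies above $\varphi'$ in $\varphi'\bullet\varphi$. Functoriality of $\bullet$ gives the {\it interchange law}
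\[
(\psi'\bullet\psi)\circ(\varphi'\bullet\varphi)=(\psi'\circ\varphi')\bullet(\psi\circ\varphi).
\]
Vertical identities are given by a functor $\idv\colon\D_0\to\D_1$. As usual, we suppress the unit and associativity isomorphisms, whose tops and bottoms are identities. Hom-sets of the slices $\D_0/B$ and $\D_1/l$ are written $\Hom_B$ and $\Hom_l$.

A {\it companion} of a horizontal morphism $q\colon Y\to A$ is a vertical morphism $q_*\colon Y\tov A$, with a cell $\eta\colon\idv_Y\to q_*$ having top $\id_Y$ and bottom $q$, and a cell $\varepsilon\colon q_*\to\idv_A$ having top $q$ and bottom $\id_A$, such that
\[
\varepsilon\circ\eta=\idv_q,\qquad \varepsilon\bullet\eta=\id_{q_*}.
\]
A {\it conjoint} $q^*\colon A\tov Y$ is a companion in the dual double category, in which vertical morphisms are reversed and tops and bottoms exchanged. We call $\D$ a {\it framed bicategory} \cite{Shulman} when $q_*$ and $q^*$ exist for all $q$.

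\begin{lem}\label{restrict}
Suppose $l\colon B_0\tov B_1$ and $q\colon Y\to B_k$ in a framed bicategory. Put $n=l\bullet q_*$ if $k=0$, and $n=q^*\bullet l$ if $k=1$. Then there is a cell $\chi\colon n\to l$ with $\chi_k=q$ such that, for every $\varphi\colon m\to l$, the map
\[
\Hom_l(m,n)\to\Hom_{B_k}(m_k,Y),\qquad \psi\mapsto\psi_k
\]
is a bijection.
\end{lem}

\begin{pf}
By duality, we may take $k=0$. Let $\chi=\id_l\bullet\varepsilon$. Given $f\colon m_0\to Y$ with $qf=\varphi_0$, the cell $\hat f=\varphi\bullet(\eta\circ\idv_f)\colon m\to n$ has top $f$, and it lies over $l$ since
\[
\chi\circ\hat f=\varphi\bullet(\varepsilon\circ\eta\circ\idv_f)=\varphi\bullet\idv_{qf}=\varphi .
\]
If $\psi\colon m\to n$ also has top $f$ and satisfies $\chi\circ\psi=\varphi$, then
\[
\hat f=(\chi\circ\psi)\bullet(\eta\circ\idv_f)=(\chi\bullet\eta)\circ(\psi\bullet\idv_f)=\psi,
\]
because $\chi\bullet\eta=\id_l\bullet\varepsilon\bullet\eta=\id_n$. \qed
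\end{pf}

\section{Glueing}

A {\it lax colimit} of $l\colon B_0\tov B_1$ is an object $B=\Gamma l$ with a universal cell $l\to\idv_B$. We denote the top and bottom of this cell by $i_0\colon B_0\to B$ and $i_1\colon B_1\to B$. When every vertical morphism has a lax colimit, $\Gamma$ is left adjoint to $\idv$, and induces functors
\[
\Gamma/l\colon\D_1/l\to\D_0/B.
\]
For $p\colon X\to B$, let $p_k\colon X_k\to B_k$ denote the pullback of $p$ along $i_k$.

Following \cite[\S5]{glue}, a framed bicategory with these lax colimits has {\it $\two$-glueing} if each $\Gamma/l$ is an equivalence, with a pseudo-inverse $\Phi$ that takes $X$ to a vertical morphism $X_0\tov X_1$ between its two pullbacks. That is, the pullbacks exist, and
\begin{equation}\label{ends}
(\Phi X)_k\cong X_k\quad\text{over $B_k$, naturally in $X$}\qquad(k=0,1).
\end{equation}
The definition in \cite{glue} also prescribes a formula for the vertical morphism $\Phi X$, and asks that the equivalence extend to 2-cells. Theorem~\ref{main} needs neither requirement.

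\begin{ex}\label{examples}
Small categories with profunctors, posets with order ideals, and locales or spaces with finite meet-preserving maps between their lattices of opens, are framed bicategories with $\two$-glueing. So are toposes with left exact functors, in the pseudo sense. See \cite[\S\S3--5]{glue}. For locales, $\Gamma l=\{(a,b)\in B_0\times B_1\mid b\le l(a)\}$ is the classical glueing.
\end{ex}

\section{Exponentiability of Locally Closed Inclusions}

Morphisms of the form $i_0$ and $i_1$, for some lax colimit, are called {\it open} and {\it closed inclusions}, respectively. A {\it locally closed inclusion} is a morphism $U\times_BC\to B$, where $U\to B$ is open and $C\to B$ is closed. These two may come from different presentations of $B$ as a lax colimit.

A morphism $A\to B$ is {\it exponentiable} if the functor $-\times_BA$ exists on $\D_0/B$ and has a right adjoint. The latter means that for each $Z$ over $B$, there is an object $Z^A$ over $B$ with $\Hom_B(X,Z^A)\cong\Hom_B(X\times_BA,Z)$, naturally in $X$. This is the notion used in \cite[\S6]{glue}, as $\D_0$ is the underlying category of the horizontal 2-category $\HD$.

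\begin{thm}\label{main}
In a framed bicategory with $\two$-glueing, every locally closed inclusion is exponentiable. For $B=\Gamma l$ and $r\colon Z\to B$, the exponentials by the open and closed parts of $B$ are
\[
Z^{B_0}=\Gamma\bigl(l\bullet(r_0)_*\bigr),\qquad Z^{B_1}=\Gamma\bigl((r_1)^*\bullet l\bigr).
\]
\end{thm}

\begin{pf}
Fix $k\in\{0,1\}$, and let $n\to l$ be the cell given by Lemma~\ref{restrict} for $r_k\colon Z_k\to B_k$. Then, naturally in the object $X$ over $B$,
\begin{align*}
\Hom_B(X,\Gamma n)&\cong\Hom_l(\Phi X,n) &&\text{as $\Phi$ is pseudo-inverse to $\Gamma/l$,}\\
&\cong\Hom_{B_k}(X_k,Z_k) &&\text{by Lemma~\ref{restrict} and (\ref{ends}),}\\
&\cong\Hom_B(X_k,Z) &&\text{as $Z_k$ is a pullback.}
\end{align*}
Since $X_k=X\times_BB_k$, this says that $\Gamma n=Z^{B_k}$. Thus, open and closed inclusions are exponentiable. Finally, if $U\to B$ is open and $C\to B$ is closed, then $-\times_B(U\times_BC)$ exists as the composite $(-\times_BU)\times_BC$, and so has the right adjoint $Z\mapsto(Z^C)^U$. \qed
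\end{pf}

\section{Variants of the Glueing Hypothesis}

The pseudo-inverse is written out in \cite{glue} only on objects, and in (\ref{ends}) we have given it the evident action on morphisms, induced by the pullbacks. This reading adds nothing to the hypotheses of \cite[Theorem~6.3]{glue}. A zero object $O$ is, among other things, {\it horizontally initial}, meaning that $O$ is initial in $\D_0$ and $\idv_O$ is initial in $\D_1$. That alone forces (\ref{ends}), by the following adaptation of \cite[Proposition~4.8]{glue}.

\begin{prop}
Suppose $\D$ is a framed bicategory with lax colimits of vertical morphisms and a horizontally initial object $O$. If $\Phi$ is any pseudo-inverse of $\Gamma/l$, then pullbacks along $i_0$ and $i_1$ exist, and {\rm(\ref{ends})} holds.
\end{prop}

\begin{pf}
By duality, take $k=0$. Given an object $W$, consider the conjoint of $u\colon O\to W$, with its cells $\alpha\colon\idv_O\to u^*$ and $\beta\colon u^*\to\idv_W$. For any $m$ and $f\colon W\to m_0$, the cell $\omega\bullet(\idv_f\circ\beta)\colon u^*\to m$ has top $f$, where $\omega\colon\idv_O\to m$ is the unique cell. There is no other, since a cell $\psi\colon u^*\to m$ with top $f$ satisfies
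\[
\psi=(\psi\bullet\idv_f)\circ(\alpha\bullet\beta)=\omega\bullet(\idv_f\circ\beta).
\]
Letting $m$ range over the vertical identities shows that the open inclusion $W\to\Gamma u^*$ is invertible. Hence, for $W$ over $B_0$ and $X$ over $B$,
\[
\Hom_{B_0}(W,(\Phi X)_0)\cong\Hom_l(u^*,\Phi X)\cong\Hom_B(\Gamma u^*,X)\cong\Hom_B(W,X).
\]
This bijection is composition with the natural morphism $(\Phi X)_0\to\Gamma\Phi X\cong X$, which therefore exhibits $(\Phi X)_0$ as the pullback $X_0$. \qed
\end{pf}

For toposes, the universal properties hold only up to invertible 2-cells. A {\it 2-cell} $f\Rightarrow g\colon X\to Y$ of $\HD$ is a cell $\idv_X\to\idv_Y$ with top $f$ and bottom $g$. A {\it modification} $\tau\colon\psi\Rightarrow\psi'$ between parallel cells is a pair of 2-cells $\tau_k\colon\psi_k\Rightarrow\psi'_k$ with $\tau_1\bullet\psi=\psi'\bullet\tau_0$. Modifications make $\D_1$ a 2-category. In its {\it pseudo-slice} over $l$, a morphism from $\varphi\colon m\to l$ to $\chi\colon n\to l$ is a cell $\psi\colon m\to n$ with an invertible $\sigma\colon\chi\psi\Rightarrow\varphi$, and a 2-cell $(\psi,\sigma)\Rightarrow(\psi',\sigma')$ is a modification $\tau\colon\psi\Rightarrow\psi'$ with $\chi\tau=(\sigma')^{-1}\sigma$. Pseudo-slices of $\HD$ are defined in the same way. The {\it pseudo} versions of the notions in Sections 3 and 4 are obtained by using pseudo-slices, and replacing natural bijections of hom-sets by pseudonatural equivalences of hom-categories. In particular, (\ref{ends}) becomes a pseudonatural equivalence with the bipullback.

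\begin{prop}\label{pseudo}
Theorem~\ref{main} remains true when its hypothesis and conclusion are both taken in the pseudo sense.
\end{prop}

\begin{pf}
The same proof applies once we know that the map of Lemma~\ref{restrict}, now the functor $(\psi,\sigma)\mapsto(\psi_k,\sigma_k)$, is an equivalence. Take $k=0$, so that $\chi_0=q$ and $\chi_1=\id$.

Given $f\colon m_0\to Y$ and an invertible $\theta\colon qf\Rightarrow\varphi_0$, the cell $\varphi\bullet\theta$ has top $qf$. By the lemma, it equals $\chi\psi$ for some $\psi$ with top $f$, and $(\theta,\id)$ is an invertible modification $\chi\psi\Rightarrow\varphi$. So the functor is surjective on objects.

Given $(\psi,\sigma)$ and $(\psi',\sigma')$, put $\rho=(\sigma')^{-1}\sigma\colon\chi\psi\Rightarrow\chi\psi'$. A morphism between their images is a 2-cell $\tau_0\colon\psi_0\Rightarrow\psi'_0$ with $q\tau_0=\rho_0$, and its only possible preimage is $(\tau_0,\rho_1)$. The cells $\rho_1\bullet\psi$ and $\psi'\bullet\tau_0$ have the same top, and
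\[
\chi\circ(\rho_1\bullet\psi)=\rho_1\bullet(\chi\psi)=(\chi\psi')\bullet\rho_0=\chi\circ(\psi'\bullet\tau_0).
\]
By the lemma they are equal, that is, $(\tau_0,\rho_1)$ is a modification. So the functor is full and faithful. \qed
\end{pf}

Taking $\sigma$ and $\sigma'$ to be identities shows likewise that the adjunctions of Theorem~\ref{main} are 2-adjunctions when glueing and pullbacks are understood in the strict 2-categorical sense. Applying Theorem~\ref{main} and Proposition~\ref{pseudo} to Example~\ref{examples}, we recover the five cases of \cite{glue}.

\begin{cor}
Locally closed inclusions of small categories, posets, topological spaces, and locales are exponentiable. Those of toposes are exponentiable in the pseudo sense.
\end{cor}

\end{document}
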